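\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}}}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\G}{\Gamma}
\newcommand{\Es}{E^*}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{ON THE CLASSIFICATION OF BIPARTITE DISTANCE-REGULAR GRAPHS WITH EXACTLY TWO IRREDUCIBLE T-MODULES WITH ENDPOINT TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a bipartite distance-regular graph of diameter $D\ge 8$ and valency $k\ge 3$, and for a vertex $x$ let $T(x)$ be the corresponding Terwilliger algebra. We show that the following are equivalent: (i) for every $x$, the irreducible $T(x)$-modules with endpoint $2$ are thin and fall into exactly two isomorphism classes; (ii) either $\G$ is a doubled Odd graph, or there is an integer $q\ge2$ such that $c_i=(q^i-1)/(q-1)$ for $1\le i\le D$. This turns a characterization of MacLean and Miklavi\v{c} into a classification. As consequences, the taut graphs of odd diameter at least $9$ are the doubled Odd graphs, and the classification of bipartite $Q$-polynomial distance-regular graphs, due to Caughman and Miklavi\v{c} for $D\ge9$, extends to $D=8$.
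\end{abstract}

\section{Introduction}

In this paper we determine the bipartite distance-regular graphs of diameter at least $8$ that have exactly two irreducible modules with endpoint $2$, both thin (definitions are given in Section 2). Apart from the doubled Odd graphs, they are the graphs with the intersection array of a bipartite dual polar graph, where the base $q$ is allowed to be any integer at least $2$.

For the rest of the introduction $\G$ is a bipartite distance-regular graph of diameter $D\ge4$ and valency $k\ge3$. Curtin \cite{Cu1,Cu2} described the modules with endpoint at most $1$ and the thin modules with endpoint $2$. He showed in \cite{Cu4} that there is just one module with endpoint $2$ at each vertex, and it is thin, precisely when $\G$ is almost $2$-homogeneous. Those graphs were classified by Juri\v{s}i\'c, Koolen and Miklavi\v{c} \cite{JKM}.

The next case is that of two thin modules. MacLean and Miklavi\v{c} \cite{MM} proved that it occurs if and only if $\Delta_2>0$ and certain triple intersection numbers satisfy a linear relation (Theorem \ref{MM} below); see \cite{Ma2,MM2} for related work. The intersection numbers of such a graph can be computed recursively from a few parameters \cite{Cu2}, and MacLean and Terwilliger \cite[Section 17]{MT} asked for them in closed form. Two subclasses have been studied separately. The $Q$-polynomial graphs were classified by Caughman \cite{Ca2} for $D\ge12$ and by Miklavi\v{c} \cite{Mi} for $D\ge9$. The taut graphs of odd diameter were parametrized by MacLean \cite{Ma1}. We know of no earlier classification of the whole class in any range of diameters.

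Write $[i]=1+q+\cdots+q^{i-1}$. We prove that for $D\ge8$ the two conditions of \cite{MM} are equivalent to a third one: {\em either $\G$ is a doubled Odd graph, or $c_i=[i]$ for $1\le i\le D$ and some integer $q\ge2$.} Every graph with the latter array qualifies. Examples are the dual polar graphs $D_D(q)$, the Hemmeter graphs \cite[Section 9.4]{BCN}, and the graphs recently found by Qiao, Xia, Ge and Koolen \cite{QXGK}.

The proof has two parts. In Sections 3--6 we use the integrality of the triple intersection numbers to find $c_1,\ldots,c_{D-1}$. This leaves $k$ undetermined, and in Section 7 we show that $k=[D]$. There we use local versions of Terwilliger's balanced set condition \cite{Te2} and tridiagonal relation \cite{Te1}, in the spirit of the covering arguments of \cite[Section 4.3]{BCN}. The main result and its consequences are in Section 8.

Some lower bound on $D$ is needed. For $D=4$ the condition of \cite{MM} says only that $\Delta_2>0$, and for $D=5$ the bipartite double of the Hoffman--Singleton graph satisfies it. We do not settle the cases $D=6$ and $D=7$.

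\section{Preliminaries}

This section fixes notation and collects the results that we quote. Our general reference is \cite{BCN}.

Let $\G$ be a bipartite distance-regular graph with vertex set $X$, distance function $\partial$, diameter $D\ge4$, valency $k\ge3$ and intersection numbers $b_i,c_i,p^h_{ij}$. We write $\G_i(x)$ for the set of vertices at distance $i$ from $x$, and $\G(x)=\G_1(x)$. Recall that $b_i+c_i=k$, that the $c_i$ are nondecreasing, and that $c_i\le b_j$ when $i+j\le D$. For $2\le i\le D-1$ put
$$
\Delta_i=(b_{i-1}-1)(c_{i+1}-1)-(c_2-1)p^i_{2i},\qquad
p^i_{2i}=\frac{c_i(b_{i-1}-1)+b_i(c_{i+1}-1)}{c_2}.
$$
The {\em doubled Odd graph} of valency $k$ has as vertices the subsets of size $k-1$ or $k$ of a $(2k-1)$-set, with adjacency given by inclusion.

Let $A_i$ be the distance matrices, $A=A_1$, and $V=\CC^X$, with standard basis $\{\hat y\mid y\in X\}$. Fix $x\in X$ and let $\Es_i$ be the projection onto the span of $\{\hat y\mid y\in\G_i(x)\}$. The {\em Terwilliger algebra} $T=T(x)$ is generated by $A,\Es_0,\ldots,\Es_D$, and $V$ is an orthogonal direct sum of irreducible $T$-modules. An irreducible module $W$ is {\em thin} if $\dim\Es_iW\le1$ for all $i$, and its {\em endpoint} is the least $i$ with $\Es_iW\neq0$. Put $L=\sum_i\Es_{i-1}A\Es_i$ and $R=L^t$, so that $A=L+R$.

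For $j=0,1$ let $V_j$ be the sum of the irreducible modules with endpoint $j$. Let $U=\Es_2V\cap\ker L$. This is the orthogonal complement of $R\Es_1V=\Es_2V_0+\Es_2V_1$ in $\Es_2V$, and it is spanned by the spaces $\Es_2W$ with $W$ of endpoint $2$. Put $\tilde A=\Es_2A_2\Es_2$ and let $\Phi_2$ be the set of eigenvalues of $\tilde A$ on $U$. If $W$ is thin with endpoint $2$, the eigenvalue of $\tilde A$ on $\Es_2W$ is called the {\em local eigenvalue} of $W$.

\begin{lemma}\label{V01}
{\rm (\cite{Cu1}, \cite[Corollary 9.1]{MT})}
The spaces $\Es_2V_0$ and $\Es_2V_1$ have dimensions $1$ and $k-1$, and $\tilde A$ acts on them as $p^2_{22}$ and $b_3-1$. For $1\le i\le D-2$, the matrix $LR$ acts on $\Es_iV_0$ as $b_ic_{i+1}$ and on $\Es_iV_1$ as $b_{i+1}c_i$.
\end{lemma}

\begin{lemma}\label{Delta}
{\rm (\cite[Theorem 12]{Cu0}, \cite[Corollary 4.13]{Cu3}, \cite[Lemma 10.10, Theorem 11.7]{Cu2})}
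Each $\Delta_i$ is nonnegative, and $\Delta_2=0$ if and only if $|\Phi_2|\le1$. Two thin irreducible modules with endpoint $2$ are isomorphic if and only if their local eigenvalues are equal.
\end{lemma}

\begin{lemma}\label{rec}
{\rm (\cite[Sections 9, 10]{Cu2}; see \cite[Lemma 6.1]{MM})}
Let $W$ be a thin irreducible module with endpoint $2$ and local eigenvalue $-1-s$. For $0\ne v\in\Es_2W$ put $v_i^+=\Es_iA_{i-2}v$ and $v_i^-=\Es_iA_{i+2}v$. For $2\le i\le D-2$ we have $v_i^+\neq0$ and
$$
\Es_iA_iv=-v_i^+-v_i^-,\quad Rv_i^+=c_{i-1}v_{i+1}^+,\quad v_i^-=\varphi_iv_i^+,\quad Lv_{i+1}^+=\omega_iv_i^+ ,
$$
where $\varphi_2=s$, $\omega_2=b_2-c_2s$, and
$$
\varphi_i=\frac{b_{i+1}\varphi_{i-1}}{\omega_{i-1}},\qquad \omega_i=b_i+c_{i-2}\varphi_{i-1}-c_i\varphi_i\qquad(3\le i\le D-2).
$$
The scalars $\omega_2,\ldots,\omega_{D-3}$ are positive.
\end{lemma}
Thus $LR=R^tR$ acts on $\Es_iW$ as $c_{i-1}\omega_i$. In particular $\omega_{D-2}\ge0$.

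\begin{lemma}\label{even}
{\rm (\cite[Theorem 11.4]{MT})}
If $D$ is even, then no element of $\Phi_2$ exceeds $b_3-1$.
\end{lemma}

\begin{definition}\label{tn}
{\rm For $x,y\in X$ with $\partial(x,y)=2$ put $D^i_j=D^i_j(x,y)=\G_i(x)\cap\G_j(y)$. For $z\in D^i_i$ put
$$
C(z)=D^1_1\cap\G_{i-1}(z),\qquad t(z)=|C(z)|,\qquad n(z)=|D^{i-1}_{i-1}\cap\G(z)|.
$$}
\end{definition}

\begin{theorem}\label{MM}
{\rm (\cite[Theorem 9.6]{MM})} The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $\Delta_2>0$, and for $2\le i\le D-2$ there are scalars $\alpha_i,\beta_i$ such that $n(z)=\alpha_i+\beta_it(z)$ whenever $\partial(x,y)=2$ and $z\in D^i_i(x,y)$.
\item[{\rm (ii)}] For every $x\in X$, the irreducible $T(x)$-modules with endpoint $2$ are thin and fall into exactly two isomorphism classes.
\end{itemize}
\end{theorem}

Sections 3--7 concern the following situation.

\begin{notation}\label{N}
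Assume that $D\ge8$ and that the conditions of Theorem \ref{MM} hold. Passing to real parts, we take $\alpha_i,\beta_i$ real. Put
$$
\mu=c_2,\qquad q=\mu-1,\qquad d=c_3-\mu,\qquad \delta=d-q^2,
$$
and for $3\le i\le D-2$ put
$$
d_i=c_i-c_{i-1},\qquad e_i=\alpha_i+\beta_i-c_{i-1},\qquad g_i=c_i-\alpha_i-\mu\beta_i .
$$
Abbreviate $\alpha=\alpha_3$, $e=e_3$, $g=g_3$, $h=e+g$ and $p=q-\beta_3$. Let $W,W'$ be nonisomorphic irreducible modules with endpoint $2$. Let $-1-s$ and $-1-s'$ be their local eigenvalues, and let $m,m'$ be the multiplicities of these eigenvalues on $U$. A prime marks any quantity attached to $W'$.
\end{notation}

\section{Some equations involving the scalars $\alpha_i$ and $\beta_i$}

In this section we obtain the equations and integrality conditions on which the classification rests. Note that $e_i+g_i=d_i-q\beta_i$.

\begin{lemma}\label{count}
With reference to Notation \ref{N}, the following hold for $3\le i\le D-2$.
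\begin{itemize}
\item[{\rm (i)}] $b_ie_i=(d_i-1)g_i$. If $b_{i-1}-1>q(d_i-1)$, then $e_i$ is a nonnegative integer.
\item[{\rm (ii)}] $\alpha_i(c_{i+1}-1)=c_i(c_{i-1}-1+e_i+g_i)$. If $c_{i+1}-1>qc_i$, then $\alpha_i$ is an integer.
\item[{\rm (iii)}] $c_{i-2}\varphi_{i-1}=\alpha_i\varphi_i-g_i$, and likewise for $W'$.
\end{itemize}
\end{lemma}
\proof
Fix $x,z$ at distance $i$. For $v\in\G(x)$ put ${\cal Y}=(\G(v)\cap\G_i(z))\setminus\{x\}$. For $y\in{\cal Y}$ write $t_y,n_y$ for the values of $t(z),n(z)$ with respect to $x,y$.

(i) Take $v\in\G_{i-1}(z)$, so that $|{\cal Y}|=b_{i-1}-1$ and each $t_y\ge1$. Each of the other $c_i-1$ vertices of $\G(x)\cap\G_{i-1}(z)$ shares $q$ neighbours with $v$ besides $x$. These neighbours lie in ${\cal Y}$ or in $\G(v)\cap\G_{i-2}(z)$, and each of the $c_{i-1}$ vertices of the latter set arises $q$ times. Hence $\sum_y(t_y-1)=q(d_i-1)$.

The $c_{i-1}$ vertices of $\G(z)\cap\G_{i-2}(v)$ are counted by every $n_y$. Let $w$ be one of the remaining $d_i$ vertices of $\G(z)\cap\G_{i-1}(x)$. Then $\partial(v,w)=i$, and $\G(v)\cap\G_{i-1}(w)$ consists of $x$, the set $\G(v)\cap\G_{i-2}(z)$, and $d_i-1$ vertices of ${\cal Y}$. Hence $\sum_y(n_y-c_{i-1})=d_i(d_i-1)$, and each term is nonnegative.

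Since $n_y-c_{i-1}=e_i+\beta_i(t_y-1)$, we get $(b_{i-1}-1)e_i=(d_i-1)(e_i+g_i)$. This is the stated equation. If $b_{i-1}-1>q(d_i-1)$, then some $t_y$ equals $1$, and $e_i=n_y-c_{i-1}$ for this $y$.

(ii) Take $v\in\G_{i+1}(z)$, so that $|{\cal Y}|=c_{i+1}-1$. Each vertex of $\G(x)\cap\G_{i-1}(z)$ has $q$ neighbours in ${\cal Y}$, so $\sum_yt_y=qc_i$. Each vertex of $\G(z)\cap\G_{i-1}(x)$ is at distance $i$ from $v$, and hence at distance $i-1$ from exactly $c_i-1$ vertices of ${\cal Y}$. So $\sum_yn_y=c_i(c_i-1)$, and the equation follows. If $c_{i+1}-1>qc_i$, then some $t_y$ equals $0$, and $\alpha_i=n_y$ for this $y$.

(iii) By \cite[Lemma 7.2]{MM},
$$
LR^{i-1}\Es_2=c_1\cdots c_{i-1}(c_i-\alpha_i)\Es_iA_i\Es_2-\beta_iR^{i-1}L\Es_2+c_{i-1}(b_i+\mu\beta_i)R^{i-2}\Es_2 .
$$
Applying this to $\Es_2W$ gives $\omega_i=b_i+\mu\beta_i-(c_i-\alpha_i)(1+\varphi_i)$. Now compare with Lemma \ref{rec}. \qed

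\medskip
We mostly use the case $i=3$. By the definitions,
\begin{equation}\label{defs}
\alpha=1+e+p,\qquad h=\delta+pq,\qquad n(z)=1+q\,t(z)+e-p(t(z)-1)\quad(z\in D^3_3).
\end{equation}
By Lemma \ref{count}(i),(ii),
\begin{equation}\label{A}
eb_3=(d-1)g,\qquad e(b_2-1)=(d-1)h,
\end{equation}
\begin{equation}\label{B}
\alpha(c_4-1)=c_3(h+q)=e(b_2-1)+(q+2)h+qc_3 .
\end{equation}

\begin{lemma}\label{quad}
With reference to Notation \ref{N}, the scalars $s,s'$ are the two roots of
$$
\mu\lambda(d-\lambda)=b_2(p\lambda-g).
$$
In particular $\mu(s+s')=\mu d-pb_2$ and $\mu ss'=-gb_2$, so the pair $s,s'$ does not depend on $x$.
\end{lemma}
\proof
By Lemmas \ref{rec} and \ref{count}(iii), both $s$ and $s'$ satisfy $(\lambda+g)(b_2-\mu\lambda)=\alpha b_4\lambda$. Write $\alpha b_4=\alpha(b_2+q)-\alpha(c_4-1)$. By \eqref{defs} we have $q\alpha-qc_3=qe+h-\mu d$, so \eqref{B} gives $\alpha b_4=(1+p)b_2-\mu(d+g)$. The result follows. \qed

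\begin{lemma}\label{basic}
With reference to Notation \ref{N}, the following hold.
\begin{itemize}
\item[{\rm (i)}] Either $d\ge2$, or $d=1$ and $q=0$.
\item[{\rm (ii)}] If $q\ge1$, then $b_2>qc_3$ and $c_3\ge q^2+2$.
\item[{\rm (iii)}] $e$ is a nonnegative integer, $g\ge0$ and $\alpha>0$.
\item[{\rm (iv)}] If $\delta>qe$, then $\alpha$ and $p$ are integers.
\item[{\rm (v)}] $(p+1-e)(k-2)\ge 2qc_3+2qg+4h>0$.
\end{itemize}
\end{lemma}
\proof
(i) We have $0<\mu\Delta_2=b_2\delta+(q^2-1)d$. The right side equals $-q^2b_2$ if $d=0$, and $(1-q^2)(b_2-1)$ if $d=1$.

(ii) Put $B=b_2-1$, so that $B>d-1$. The inequality $\Delta_3\ge0$ reads $(c_4-1)(B+q(d-1))\ge qc_3B$. Since $D\ge8$ we have $c_4\le b_4$, that is,
\begin{equation}\label{half}
2(c_4-1)\le k-2=B+q .
\end{equation}
Hence $2qc_3\le (B+q)(B+q(d-1))/B<B+qd+q^2$, which gives $B>qc_3$. Now $\Delta_2>0$ yields $-b_2\delta<(q^2-1)d<qb_2$. So $\delta\ge1-q$ and $c_3\ge q^2+2$.

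(iii) By (ii) we have $b_2-1>q(d-1)$ if $q\ge1$, and this is clear if $q=0$. So $e$ is a nonnegative integer. If $d\ge2$ then $g\ge0$ by \eqref{A}. If $d=1$ then $e=0$ and $g=h=1$. Since $h=d$ when $q=0$, we always have $h+q>0$, and so $\alpha>0$ by \eqref{B}.

(iv) By \eqref{defs} and \eqref{B}, $\alpha(c_4-1-qc_3)=c_3(\delta-qe)$. Apply Lemma \ref{count}(ii).

(v) Multiply \eqref{half} by $\alpha$, use \eqref{B}, and subtract $2e(k-2)$ from both sides. \qed

\section{A trace identity}

In this section we relate the modules $W,W'$ to the numbers $b_i$. Trace computations of this kind go back to Curtin \cite{Cu2}; we derive the form that we need.

\begin{definition}
{\rm With reference to Notation \ref{N}, put $\ell=\mu m/k$, $a=s\ell/b_3$, $K=\ell+a$, and
$$
Y_i=\ell\prod_{j=2}^{i-1}\frac{\omega_j}{b_j}\quad(2\le i\le D-1),\qquad
Z_i=Y_{i+1}+\frac{a\,c_ib_{i+1}}{b_2}\quad(2\le i\le D-2).
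$$
Note that $Y_i>0$ for $i\le D-2$, and $Y_{D-1}\ge0$.}
\end{definition}

\begin{lemma}\label{Z}
With reference to Notation \ref{N}, the following hold.
\begin{itemize}
\item[{\rm (i)}] $\ell+\ell'=b_2-1$ and $a+a'=q$.
\item[{\rm (ii)}] $Z_i+Z_i'=b_i-1$ for $2\le i\le D-2$.
\item[{\rm (iii)}] $Z_2=\ell$, $Z_4>0$, and $Z_iZ_{i+1}=KY_{i+1}$ for $2\le i\le D-3$. The same holds for $W'$.
\end{itemize}
\end{lemma}
\proof
(i), (ii) Let $2\le i\le D-1$. Each of the $k(k-1)/\mu$ nonzero columns of $R^{i-2}\Es_2$ has $b_2\cdots b_{i-1}/(c_1\cdots c_{i-2})$ nonzero entries, all equal to $c_1\cdots c_{i-2}$. We compute the trace of $\Es_2L^{i-2}R^{i-2}\Es_2$ from this, and again from Lemmas \ref{V01} and \ref{rec}. With all products taken over $2\le j\le i-1$, the result is
$$
\frac{k(k-1)}{\mu}\prod b_jc_{j-1}=\prod b_jc_{j+1}+(k-1)\prod b_{j+1}c_j+m\prod\omega_jc_{j-1}+m'\prod\omega'_jc_{j-1}.
$$
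Divide by $(k/\mu)\prod b_jc_{j-1}$ and use $b_2c_i+\mu(k-1)b_i=k(b_2+qb_i)$ to get
$$
Y_i+Y_i'=b_{i-1}-1-q\,c_{i-1}b_i/b_2 .
$$
Since $Y_2=\ell$ and $Y_3=\ell-a\mu b_3/b_2$, the cases $i=2,3$ give (i). Then (ii) follows.

(iii) We have just seen that $Z_2=\ell$. By Lemma \ref{rec} and induction, $\varphi_iY_i=ab_ib_{i+1}/b_2$. Put $\chi_i=1+c_{i-1}\varphi_i/b_{i+1}$. For $2\le i\le D-3$ we find
$$
Z_i=Y_{i+1}\chi_{i+1},\qquad Z_{i+1}=Y_{i+1}\,\frac{\omega_{i+1}+c_{i+1}\varphi_{i+1}}{b_{i+1}}=Y_{i+1}\chi_i .
$$
Hence $Z_i\chi_i$ does not depend on $i$, and it equals $Z_2\chi_2=K$. So $Z_iZ_{i+1}=KY_{i+1}$. Finally $Z_4=Y_4\chi_3=Y_4b_2/\omega_2>0$. \qed

\section{The case $c_2\le2$}

In this section we show that $c_2\le2$ forces $\G$ to be a doubled Odd graph. We begin with an observation. The characteristic polynomial of $\tilde A$ on $U$ has integer coefficients, so $s,s'$ are integers unless $m=m'$. If $q=0$, then $ms+m's'=0$ by Lemma \ref{Z}(i). Thus
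\begin{equation}\label{int}
\hbox{if $q=0$ and $s+s'\ne0$, then $s,s'$ are integers.}
\end{equation}

\begin{lemma}\label{q1}
With reference to Notation \ref{N}, $q\neq1$.
\end{lemma}
\proof
Suppose $q=1$. Then $b_2\delta=2\Delta_2>0$, so $c_3-1>qc_2$. The computation of $\sum t_y$ in the proof of Lemma \ref{count}(ii) is also valid for $i=2$. It yields vertices $v,v',z$, pairwise at distance $2$, with no common neighbour. Let $x,y$ be the two common neighbours of $v,v'$. Then $z\in D^3_3(x,y)$ and $t(z)=2$. The sets $\G(z)\cap\G(v)$ and $\G(z)\cap\G(v')$ are disjoint subsets of $D^2_2$, so $n(z)\ge4$. By \eqref{defs} this means $p\le e-1$, contrary to Lemma \ref{basic}(v). \qed

\begin{lemma}\label{d1}
With reference to Notation \ref{N}, if $q=0$ then $c_3=2$.
\end{lemma}
\proof
Suppose $d\ge2$. Here $h=\delta=d$, so \eqref{A} gives $eb_2=d(d-1)+e$, $e\ge1$ and $0<g\le d-1$. By Lemma \ref{basic}(iv),(v), $p$ is an integer and $p\ge e$. By Lemma \ref{quad}, $ss'<0$ and $s+s'=d-pb_2<0$. So by \eqref{int} we may assume that $s$ is a positive integer.

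Put $r=ps-g$, an integer with $rb_2=s(d-s)$. If $s\ge d$, then the left side of this equation is positive and the right side is not. So $s<d$ and $r\ge1$. Now
$$
r\big(d(d-1)+e\big)=es(d-s)\le(g+r)(d-1)\le rd(d-1),
$$
a contradiction. \qed

\begin{theorem}\label{odd}
With reference to Notation \ref{N}, if $c_2\le2$ then $\G$ is a doubled Odd graph.
\end{theorem}
\proof
By Lemmas \ref{q1} and \ref{d1} we have $c_2=1$ and $c_3=2$. So $e=0$, $g=1$ and $\alpha(c_4-1)=2$. Since $\alpha$ is an integer, $c_4\in\{2,3\}$.

Suppose $c_4=3$. Then $\alpha=1$ and $p=0$, so $s,s'$ are the roots of $\lambda^2-\lambda-(k-1)$. By \eqref{int}, $4k-3$ is a square. We have $\varphi_3=s+1$ and $\omega_3=k-3-\varphi_3$. Lemma \ref{count} with $i=4$ gives $e_4=0$, $g_4=1$, $\alpha_4(c_5-1)=6$ and
$$
(\varphi_3+1)(k-3-\varphi_3)=\alpha_4b_5\varphi_3 .
$$
The roots $\varphi_3,\varphi_3'$ of this quadratic have sum $3$, so $\alpha_4b_5=k-7$. Hence $\alpha_4=1$ and $c_5=7$. Lemma \ref{count}(i) with $i=5$ now shows that $k-4$ divides $12$. Since $b_5\ge c_3$ we have $k\ge9$, so $k\in\{10,16\}$. In neither case is $4k-3$ a square.

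Thus $c_4=2$, $p=1$ and $\{s,s'\}=\{1,1-k\}$. Consider the halved graph $\G'$ containing $x$. The neighbourhood $\G_2(x)$ of $x$ in $\G'$ is partitioned into the $k$ cliques $\G(v)\setminus\{x\}$, $v\in\G(x)$. As $c_3=2$, any two of them are joined by a perfect matching. Let $M$ be the adjacency matrix of the union of these matchings. On $U$ we have $M=\tilde A+I$, with eigenvalues $-1$ and $k-1$. On the vectors that are constant on each clique, $M$ acts as the adjacency matrix of a complete graph on $k$ vertices. So $M$ has least eigenvalue $-1$, and its graph is a disjoint union of cliques of size $k$. Therefore $\G'$ is locally a $(k-1)\times k$ grid. Two vertices at distance $2$ in $\G'$ have $c_3c_4=4$ common neighbours.

By \cite[Theorem 9.1.3]{BCN}, a connected locally grid graph in which vertices at distance $2$ have at most four common neighbours is a Johnson graph, or a quotient of some $J(2r,r)$ that is locally a square grid. Hence $\G'=J(2k-1,k-1)$. For $v$ in the other half of $\G$, the set $\G(v)$ is a maximal clique of size $k$ in $\G'$, so it consists of the $(k-1)$-subsets of some $k$-set. Distinct $v$ give distinct $k$-sets, and all $k$-sets occur because the two halves have equal size. \qed

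\section{The case $c_2\ge3$}

Throughout this section $q\ge2$, so that $d\ge2$. We will show that $e=p=0$. Put
$$
\varepsilon=q(q-1)(q-2)/b_2 .
$$
By Lemma \ref{basic}(ii), $c_3\ge(q-1)(q-2)+3q$ and $b_2>qc_3$. It follows that $c_3b_2>(q-1)(q-2)(k-2)$. With Lemma \ref{basic}(v) this gives
\begin{equation}\label{eps}
0\le\varepsilon<1,\qquad p>e-1+2\varepsilon .
\end{equation}
The next lemma bounds $p$ from the other side.

\begin{lemma}\label{coll}
With reference to Notation \ref{N}, assume $q\ge2$. Then there is an integer $t\ge2$ such that $p(t-1)$ is an integer and $p(t-1)\le e+t\varepsilon/2$.
\end{lemma}
\proof
Fix $x,y$ at distance $2$. Any two vertices of $D^1_1$ have $\mu-2\ge1$ common neighbours in $D^2_2$. So we may choose $w\in D^2_2$ with $t:=t(w)\ge2$.

The vertex $w$ has $k-2\mu+t$ neighbours $z$ in $D^3_3$, and each satisfies $C(z)\supseteq C(w)$. A vertex of $D^1_1\setminus C(w)$ is at distance $3$ from $w$, and so it lies in $C(z)$ for exactly $c_3-2\mu+t$ of these $z$. Let ${\cal Z}$ be the set of those $z$ with $C(z)=C(w)$. Using $t\le\mu$ and $b_2>qc_3$, we get
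$$
|{\cal Z}|\ge b_2-(\mu-t)(c_3-2\mu+t+1)\ge b_2-(\mu-t)c_3\ge b_2(t-1)/q .
$$

Let $z\in{\cal Z}$. By \eqref{defs}, $p(t-1)=1+qt+e-n(z)$, which is an integer. Every $w'\in\G(z)\cap D^2_2$ has $C(w')\subseteq C(w)$. Each vertex of $C(w)$ has $\mu$ common neighbours with $z$, all in $D^2_2$, so the numbers $t(w')$ add up to $\mu t$. Let $\kappa(z)$ be the sum of $\binom{t(w')}{2}$ over the $w'\in\G(z)\cap D^2_2$ other than $w$. Since $1\ge j-\binom j2$ for all integers $j\ge0$, we have $n(z)\ge1+qt-\kappa(z)$. Thus
$$
p(t-1)\le e+\kappa(z).
$$

A pair of vertices in $C(w)$ has $q-2$ common neighbours $w'$ other than $x,y,w$. Such a $w'$ has at most $q-1$ common neighbours with $w$ besides that pair. Hence $\sum_{z\in{\cal Z}}\kappa(z)\le\binom t2(q-1)(q-2)$, and $\kappa(z)\le t\varepsilon/2$ for some $z\in{\cal Z}$. \qed

\begin{lemma}\label{pe}
With reference to Notation \ref{N}, assume $q\ge2$ and $e\ge1$. Then $p=e$.
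\end{lemma}
\proof
Let $t$ be as in Lemma \ref{coll}. If $t=2$, then $p$ is an integer with $e-1<p<e+1$, and we are done.

Suppose $t\ge3$. Then $e-1+2\varepsilon<p\le e/2+3\varepsilon/4$. This forces $e=1$, and then $0<p<1/2+3p/8$. So $0<p<1$. By Lemma \ref{basic}(iv) we have $\delta\le q$, and hence $h<2q$. By \eqref{A}, $k-2=(d-1)h+q<2qc_3$. This contradicts Lemma \ref{basic}(v). \qed

\begin{lemma}\label{e0}
With reference to Notation \ref{N}, if $q\ge2$ then $e=0$.
\end{lemma}
\proof
Suppose $e\ge1$. Then $p=e$ and $g>0$, so by Lemma \ref{quad} we may assume $s>0>s'$. Put $\sigma=h/e$. By \eqref{defs} and \eqref{A},
\begin{equation}\label{sig}
b_2-1=\sigma(d-1),\qquad d=q^2+e(\sigma-q),\qquad g=e(\sigma-1).
\end{equation}

We first bound $\sigma$. Put $\xi=\sigma-2q$. Lemma \ref{basic}(v) becomes
$$
\xi\big(q^2-1+e(q+\xi)\big)\ge2q^2+3q+e\big(4q^2+6q+(2q+4)\xi\big).
$$
The factor multiplying $\xi$ on the left is $d-1>0$, and the right side equals $2q^2+3q+2qg+4h>0$. So $\xi>0$. If $\xi\le6$, then the left side is at most $6q^2+e\xi(2q+4)$, which is less than the right side. So $\xi>6$. By \eqref{sig}, and since $d$ is an integer,
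\begin{equation}\label{big}
\sigma>2q+6\ge10,\qquad d-1\ge q^2+q+6\ge4\mu,\qquad b_2\ge2\mu d .
\end{equation}

Next we bound $a$ and $c_4$. We have $ed-g=(e-1)\delta+e(q^2-q+1)>0$, because $\delta=e(\sigma-q)>0$. So $s<d$ by Lemma \ref{quad}. Lemma \ref{Z}(i) gives $\ell(s-s')=qb_3-s'(b_2-1)$. By Lemma \ref{quad} and \eqref{A} it follows that $a(s-s')=qs+hb_2/\mu$, while $\mu(s-s')=eb_2+\mu(2s-d)$. Therefore
\begin{equation}\label{abound}
\frac{\sigma}{a}<1+\frac{\mu(2s-d)}{eb_2}.
\end{equation}
Also \eqref{B} gives $(2e+1)(c_4-1)\ge e(k-2)$, so that
\begin{equation}\label{c4}
c_4>\frac{ek}{2e+1},\qquad \frac{c_4}{b_4}>\frac{e}{e+1}.
\end{equation}
Finally, Lemma \ref{Z}(ii) and $Y_{i+1}\ge0$ show that
\begin{equation}\label{decl}
b_2b_i>a\,c_ib_{i+1}\qquad\hbox{whenever } Z_i'>0 .
\end{equation}

\smallskip\noindent
{\em Case $D\ge9$.} By \eqref{big}, \eqref{abound} and $s<d$ we have $a>2\sigma/3>6$. Also $b_5\ge c_4>k/3$. Since $Z_4'>0$, \eqref{decl} gives $b_2b_4>2k^2/3$. This is impossible, as $b_4<2k/3$.

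\smallskip\noindent
{\em Case $D=8$.} By Lemma \ref{even}, $s'\ge-b_3$. So $eb_2=\mu(d-s-s')<\mu b_2$, that is, $e\le q$. Then
$$
\mu(s'+b_3)=(\mu-e)b_2-\mu s\ge\omega_2>0 .
$$
Hence $K'>0$, and Lemma \ref{Z}(iii) shows that $Z'_2,\ldots,Z'_6$ are positive. By \eqref{decl} we get $k/b_{i+1}>a(k/b_i-1)$ for $i=4,5,6$. With \eqref{c4} this yields
\begin{equation}\label{cube}
k\ge\frac{k}{b_7}>\frac{e}{e+1}\,a^3-a^2-a .
\end{equation}

Since $\mu s<b_2$, Lemma \ref{quad} gives $es-g<d-s$. Since $e\le q$, \eqref{sig} gives $g<d$. Therefore $(e+1)(2s-d)<(3-e)g$, and so $2s-d<g/e<b_2/(d-1)$. Now \eqref{big} and \eqref{abound} give $a>4e\sigma/(4e+1)>8$. The right side of \eqref{cube} is increasing for $a\ge2$. Also $k=\sigma(d-1)+q+2<\sigma d$. Hence
$$
G(e)\,\sigma^2-\sigma-1<d=e\sigma+q(q-e),\qquad\hbox{where } G(e)=\frac{e}{e+1}\Big(\frac{4e}{4e+1}\Big)^3 .
$$
Recall that $e\le q<\sigma/2-3$. We have the following bounds.
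$$
\begin{array}{lll}
e=1: & G(e)>1/4, & d<\sigma^2/4-5\sigma/2+12;\\
e=2: & G(e)>2/5, & d<\sigma^2/4-2\sigma+15;\\
e\ge3: & G(e)>1/2, & d\le q\sigma<\sigma^2/2-3\sigma .
\end{array}
$$
In each case we contradict $\sigma>10$. \qed

\begin{theorem}\label{ci}
With reference to Notation \ref{N}, assume $q\ge2$. Then $c_i=[i]$ for $1\le i\le D-1$. Moreover, with suitable labelling of $W,W'$ we have $s'=0$, $s=q^2$, and $\varphi_i=q^2$ for $2\le i\le D-2$.
\end{theorem}
\proof
By Lemma \ref{e0} and \eqref{A}, $e=g=h=0$. So $\delta=-pq$ and $\alpha=1+p$. By Lemma \ref{quad} we may assume $s'=0$ and $s=d-pb_2/\mu$. If $p<0$, then $\delta>0$ and $0<\alpha<1$, contrary to Lemma \ref{basic}(iv).

Suppose $p>0$. Then $pq=-\delta\ge1$, and $p\le\varepsilon$ by Lemma \ref{coll}. Since $d\ge q^2-q+1$ by Lemma \ref{basic}(ii), we obtain
$$
b_2\le q^2(q-1)(q-2)<q^4,\qquad s\ge q^2-q+1-\frac{q(q-1)(q-2)}{q+1}\ge q+1 .
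$$
As $s'=0$ we have $a'=0$, $a=q$, $\omega_i'=b_i$ and $Z'_i=\ell'$. By Lemma \ref{Z}, $K=k-2-\ell'$ and
$$
Z_i=b_i-1-\ell'=K-(c_i-1),\qquad Z_i\ge qc_ib_{i+1}/b_2>0\qquad(2\le i\le6).
$$
For $i=2,3,4$, Lemma \ref{Z}(iii) gives
$$
(c_{i+1}-1)Z_i=K(Z_i-Y_{i+1})=qKc_ib_{i+1}/b_2 .
$$
Also $b_{i+1}/Z_{i+1}\ge1+(\ell'+1)/K>b_2/K$. So the numbers $r_i=(c_i-1)/Z_i$ satisfy $r_{i+1}\ge qr_i$ for these $i$, and $r_2=q/\ell=s/b_3$. Moreover $b_6>\ell'+1=b_2-qb_3/s>b_2/s$. Hence
$$
b_2\ge qr_5b_6>q^4b_2/b_3 ,
$$
which contradicts $b_3<b_2<q^4$.

Thus $p=\delta=0$, $c_3=[3]$ and $s=q^2$. Let $3\le i\le D-2$. Since $\varphi'_{i-1}=\varphi_i'=0$, Lemma \ref{count} gives $g_i=e_i=0$. If $c_j=[j]$ for $j\le i$, it follows that $\beta_i=q^{i-2}$ and $\alpha_i=[i-2]$. Lemma \ref{count}(ii),(iii) then give $c_{i+1}=[i+1]$ and $\varphi_i=\varphi_{i-1}$. The result follows by induction. \qed

\section{The valency}

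Throughout this section $q\ge2$, so that Theorem \ref{ci} applies at every vertex. We will show that $k=[D]$. To do this we prove that the eigenvalues of $\G$ lie in a prescribed sequence, as in Lloyd's theorem on perfect codes.

Let $F$ be the symmetric bilinear form on $\RR^X$ with $F(\hat y,\hat z)=q^{-\partial(y,z)}$. We do not assume that it is positive semidefinite. Put $\theta=b_2/q$. From $c_j=[j]$ we find
\begin{equation}\label{harm}
\sum_{v\in\G(y)}F(\hat u,\hat v)=\theta F(\hat u,\hat y)+\mu/q\qquad\hbox{if }\partial(u,y)\le D-1 .
\end{equation}
For $x,z\in X$ with $\partial(x,z)=3$ define
$$
\Omega_{xz}=\sum_{v\in\G(x)\cap\G_2(z)}\hat v\;-\sum_{w\in\G(z)\cap\G_2(x)}\hat w\;+\;q(\hat z-\hat x).
$$
Observe that $\Omega_{zx}=-\Omega_{xz}$.

\begin{lemma}\label{bal}
With the above notation, $F(\hat u,\Omega_{xz})=0$ whenever $\partial(u,x)\le D-3$.
\end{lemma}
\proof
Fix $u$, and take $x$ as base vertex, with $j=\partial(u,x)\le D-3$. Let $f$ be the vector with entries $F(\hat u,\hat y)$. Write $f_0=q^{-j}$ and $f_i=\Es_if$ for $i=1,2,3$, and let $\one_i$ be the characteristic vector of $\G_i(x)$. The vector in $\Es_3V$ with entries $F(\hat u,\Omega_{xz})$ is
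$$
\psi_x=qf_3-Rf_2+\mu^{-1}R^2f_1-qf_0\one_3 .
$$

We first show that $L\psi_x=0$. By \eqref{harm}, the entries of $f_1$ have sum $\nu=\theta f_0+\mu/q$, and
$$
Lf_2=\theta f_1+(\mu/q-f_0)\one_1,\qquad Lf_3=\theta f_2+(\mu/q)\one_2-Rf_1 .
$$
By Lemma \ref{V01},
$$
LRf_1=b_2f_1+q\nu\one_1,\qquad LR^2f_1=\mu b_3Rf_1+\mu q^2\nu\one_2 .
$$
It follows that $w=f_2-(Rf_1-f_0\one_2)/q$ satisfies $Lw=0$, so $w\in U$.

Let $v\in U$ be a real eigenvector of $\tilde A$ for the eigenvalue $-1-q^2$. If $j\le1$, then $f_2\in R\Es_1V$ and so $\la f_2,v\ra=0$. If $j\ge2$, then by Lemma \ref{rec} the scalar $\la f_2,v\ra$ is the $u$-entry of
$$
q^{-j}\big(q^2v_j^+-v_j^+-v_j^-+q^{-2}v_j^-\big),
$$
which vanishes since $\varphi_j=q^2$. So $w$ lies in the eigenspace belonging to $W'$, and $LRw=b_2w$. Now
$$
\psi_x=qf_3-Rw-(q\mu)^{-1}R^2f_1+(\mu/q)f_0\one_3 ,
$$
and the above formulae give
$$
L\psi_x=\Big(\frac{b_2-b_3}{q}-q\Big)Rf_1+\Big(\frac{\mu-1}{q}-1\Big)b_2f_0\one_2=0 .
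$$

Both $\one_3$ and $\psi_x-qf_3$ lie in $R\Es_2V$. Therefore
\begin{equation}\label{orth}
\la\psi_x,\one_3\ra=0,\qquad \|\psi_x\|^2=q\la\psi_x,f_3\ra .
\end{equation}
Let $\Sigma(j,l)$ be the sum of $F(\hat u,\Omega_{xz})$ over all $x\in\G_j(u)$ and $z\in\G_l(u)$ with $\partial(x,z)=3$. Then $\Sigma(j,l)=-\Sigma(l,j)$. If $l=j+3$, each term equals $q^{-j}\big(c_3(q^{-1}-q^{-2})+q(q^{-3}-1)\big)=0$. So $\Sigma(j,j\pm3)=0$. The first equation in \eqref{orth} now gives $\Sigma(j,j+1)=\Sigma(j-1,j)$ for $j\le D-3$. As $\Sigma(-1,0)=0$, all $\Sigma(j,l)$ with $j\le D-3$ vanish. Summing the second equation in \eqref{orth} over $x\in\G_j(u)$ gives $\sum_x\|\psi_x\|^2=0$. \qed

\medskip
Let $B_r(x)$ be the set of vertices within distance $r$ of $x$. Restrict $F$ to the span of $\{\hat y\mid y\in B_4(x)\}$, and let $H_x$ be the quotient of this span by the radical of the restriction. Write $y_x$ for the image of $\hat y$ in $H_x$.

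\begin{lemma}\label{flat}
With the above notation, the following hold.
\begin{itemize}
\item[{\rm (i)}] $H_x$ is spanned by $\{y_x\mid y\in B_2(x)\}$, and $F$ is positive definite on $H_x$.
\item[{\rm (ii)}] For adjacent $x,y$ there is a bijective isometry $\tau_{xy}:H_y\to H_x$ that sends $z_y$ to $z_x$ for all $z\in B_4(x)\cap B_4(y)$. Its inverse is $\tau_{yx}$.
\item[{\rm (iii)}] The composite of these isometries along a walk of length at most $3$ depends only on the ends of the walk.
\end{itemize}
\end{lemma}
\proof
(i) Let $z\in\G_i(x)$ with $i\in\{3,4\}$, and choose $y\in\G_{i-3}(x)\cap\G_3(z)$. Every $u\in B_4(x)$ has $\partial(u,y)\le5\le D-3$. So $\Omega_{yz}$ vanishes in $H_x$ by Lemma \ref{bal}. This expresses $z_x$ in terms of vertices nearer to $x$, and proves the first claim.

It remains to show that $F$ is positive semidefinite on the span of $B_2(x)$. For $v\in\G(x)$ and $y\in\G_2(x)$ put
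$$
v^\circ=\hat v-q^{-1}\hat x,\qquad y^\circ=\hat y-q^{-2}\hat x-q^{-1}\sum_{v\in\G(x)\cap\G(y)}v^\circ .
$$
With respect to $F$, the vector $\hat x$ and the $v^\circ$ are mutually orthogonal, with square norms $1$ and $1-q^{-2}$. The $y^\circ$ are orthogonal to all of them. The Gram matrix of the $y^\circ$ is $q^{-2}(1-q^{-2})$ times the restriction of $(q^2+1)I+\tilde A-RL$ to $\Es_2V$. By Lemma \ref{V01} this restriction is zero on $\Es_2V_0+\Es_2V_1$. On $U$ its eigenvalues are $q^2-s=0$ and $q^2-s'=q^2$.

(ii) By (i), the assignment $z_y\mapsto z_x$ for $z\in B_2(y)$ defines an isometric embedding $\tau_{xy}$. By symmetry the two spaces have the same dimension, so $\tau_{xy}$ is onto. For $z\in B_4(x)\cap B_4(y)$, the vectors $\tau_{xy}z_y$ and $z_x$ have the same inner product with $u_x$ for each $u\in B_2(y)$. These $u_x$ span $H_x$, so the two vectors are equal. The last claim is now clear.

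(iii) Let $\tau$ be the composite along a walk $x,v,\ldots,y$ of length at most $3$. For $u\in B_2(x)$ and $z\in B_2(y)$, part (ii) gives $F(u_x,\tau z_y)=F(u_v,z_v)=q^{-\partial(u,z)}$. By (i) this determines $\tau$. \qed

\medskip
Put $N=(q-1)k+1$ and $\vartheta(\xi)=(N/\xi-\xi)/(q-1)$. Then $\vartheta$ is a decreasing bijection from $(0,\infty)$ to $\RR$, with $\vartheta(1)=k$ and $\vartheta(N)=-k$.

\begin{lemma}\label{lloyd}
With the above notation, every eigenvalue of $\G$ equals $\vartheta(q^j)$ for some integer $j\ge0$.
\end{lemma}
\proof
For $r\ge0$ let ${\cal H}_r$ be the Euclidean space of functions $\phi$ on $X$ with $\phi(x)\in H_x^{\otimes r}$. Define $A$ on ${\cal H}_r$ and $S:{\cal H}_r\to{\cal H}_{r+1}$ by
$$
(A\phi)(x)=\sum_{y\in\G(x)}\tau_{xy}^{\otimes r}\phi(y),\qquad (S\phi)(x)=\phi(x)\otimes x_x .
$$
Then $A$ is symmetric of norm at most $k$, and on ${\cal H}_0=\RR^X$ it is the adjacency matrix. We claim that
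\begin{equation}\label{TD}
A^3S-\frac{c_3}{q}\big(A^2SA-ASA^2\big)-SA^3=\rho\,(AS-SA),\qquad \rho=\frac{\mu^2N}{q^2}.
\end{equation}

Apply the left side to $\phi$ and evaluate at $x$. By Lemma \ref{flat} the result is a sum over $z\in\G_1(x)\cup\G_3(x)$. The term for $z$ is the transport of $\phi(z)$ to $x$, tensored with the image in $H_x$ of
$$
\sum\Big(\hat z-\hat x+\frac{c_3}{q}(\hat v-\hat w)\Big),
$$
where the sum is over all walks $x,v,w,z$. If $\partial(x,z)=3$, this sum is $(\mu c_3/q)\Omega_{xz}$, whose image is zero by Lemma \ref{bal}. If $\partial(x,z)=1$, there are $k+(k-1)\mu$ walks, and
$$
\sum(\hat v-\hat w)=\mu\Big(\sum_{v\in\G(x)}\hat v-\sum_{w\in\G(z)}\hat w\Big)+b_2(\hat z-\hat x).
$$
By \eqref{harm} the image of this vector is $(b_2-\mu\theta)(z_x-x_x)=-\theta(z_x-x_x)$. Since $k+(k-1)\mu-c_3\theta/q=\rho$, equation \eqref{TD} follows.

Let $\phi\in{\cal H}_r$ be a unit eigenvector of $A$ with eigenvalue $\lambda=\vartheta(\xi)$. Put $\lambda^+=\vartheta(\xi/q)$ and $\lambda^-=\vartheta(q\xi)$. Then $\lambda^++\lambda^-=(q+q^{-1})\lambda$ and $\lambda^+\lambda^-=\lambda^2-\rho$. So \eqref{TD} says that
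$$
(A-\lambda^+)\phi^+=0,\qquad\hbox{where }\phi^+=(A-\lambda)(A-\lambda^-)S\phi .
$$
From $F(x_x,y_x)=q^{-\partial(x,y)}$ we get
$$
\la S\phi,S\phi\ra=1,\qquad\la S\phi,AS\phi\ra=\lambda/q,\qquad\la S\phi,A^2S\phi\ra=k+(\lambda^2-k)/q^2 .
$$
Using $\lambda-q\lambda^-=\mu\xi$, we obtain
$$
\la S\phi,\phi^+\ra=\frac{q-1}{q^2}\big(k\mu-\lambda(\lambda-q\lambda^-)\big)=\frac{\mu(\xi^2-1)}{q^2}.
$$
Hence if $\xi\neq1$, then $\vartheta(\xi/q)$ is an eigenvalue of $A$ on ${\cal H}_{r+1}$. But every eigenvalue $\vartheta(\xi)$ on any ${\cal H}_r$ is at most $k$, and so has $\xi\ge1$. Repeated division of $\xi$ by $q$ must therefore reach $1$. \qed

\begin{theorem}\label{val}
With reference to Notation \ref{N}, if $q\ge2$ then $k=[D]$.
\end{theorem}
\proof
Since $-k=\vartheta(N)$ is an eigenvalue of $\G$, Lemma \ref{lloyd} gives $N=q^n$ for some integer $n$. So $k=[n]$, and $n\ge D$ because $k>c_{D-1}$. Each positive eigenvalue of $\G$ other than $k$ has the form $q^j[n-2j]$ with $1\le j<n/2$.

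The distinct eigenvalues of $\G$ are those of its tridiagonal intersection matrix, and they are symmetric about $0$. Taking the trace of the square of this matrix, we find that the squares of the positive eigenvalues other than $k$ add up to
$$
\sum_{i=0}^{D-1}b_ic_{i+1}-k^2=\sum_{i=1}^{D-2}c_ib_{i+1}=\sum_{i=1}^{D-2}q^{i+1}[i][n-i-1]\equiv q^2\pmod{q^3}.
$$
Eigenvalues with $j\ge2$ contribute multiples of $q^4$. So $q[n-2]=\theta$ is an eigenvalue of $\G$.

Choose a constant $\gamma$ with $(\theta-k)\gamma=\mu/q$, and put $\zeta_i=q^{-i}+\gamma$. By \eqref{harm} we have $c_i\zeta_{i-1}+b_i\zeta_{i+1}=\theta\zeta_i$ for $0\le i\le D-1$. Since $\theta$ is an eigenvalue, also $k\zeta_{D-1}=\theta\zeta_D$. This equation simplifies to $k(q^2-1)=\mu(q^D-1)$, that is, $k=[D]$. \qed

\section{The classification}

We are now ready for the main theorem. We will use a result of Caughman \cite{Ca1}: in a bipartite $Q$-polynomial distance-regular graph all irreducible $T$-modules are thin, and those with endpoint $2$ fall into at most two isomorphism classes.

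\begin{theorem}\label{main}
Let $\G$ be a bipartite distance-regular graph of diameter $D\ge8$ and valency $k\ge3$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $\Delta_2>0$, and for $2\le i\le D-2$ there are scalars $\alpha_i,\beta_i$ such that
$$
|\G_{i-1}(x)\cap\G_{i-1}(y)\cap\G(z)|=\alpha_i+\beta_i\,|\G(x)\cap\G(y)\cap\G_{i-1}(z)|
$$
whenever $\partial(x,y)=2$ and $\partial(x,z)=\partial(y,z)=i$.
\item[{\rm (ii)}] For every vertex $x$, the irreducible $T(x)$-modules with endpoint $2$ are thin and fall into exactly two isomorphism classes.
\item[{\rm (iii)}] Either $\G$ is a doubled Odd graph, or there is an integer $q\ge2$ such that $c_i=(q^i-1)/(q-1)$ for $1\le i\le D$.
\end{itemize}
\end{theorem}
\proof
Conditions (i) and (ii) are equivalent by Theorem \ref{MM}. They imply (iii) by Theorems \ref{odd}, \ref{ci} and \ref{val}.

Let $\G$ be a doubled Odd graph, so that $\Delta_2=k-2>0$. If $\partial(x,y)=2$, then a vertex $z\in D^i_i$ contains both or neither of the two elements in which $x,y$ differ. This splits $D^i_i$ into at most two orbits under the stabilizer of $x$ and $y$ in the symmetric group. The orbits are distinguished by $t(z)\in\{0,1\}$. As $\G$ is distance-transitive, (i) holds.

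Finally let $c_i=[i]$ for all $i$. Then $\G$ has classical parameters, so it is $Q$-polynomial \cite[Corollary 8.4.2]{BCN}. Also $\Delta_2=q^2(q-1)>0$. Now (ii) follows from Caughman's result and Lemma \ref{Delta}. \qed

\medskip
We finish with three consequences. The first determines the intersection numbers asked for in \cite[Section 17]{MT} when $D\ge8$.

\begin{corollary}\label{atmost}
Let $\G$ be as in Theorem \ref{main}. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] For every vertex $x$, the irreducible $T(x)$-modules with endpoint $2$ are thin and fall into at most two isomorphism classes.
\item[{\rm (ii)}] $\G$ is the $D$-cube, the folded $2D$-cube, or one of the graphs in Theorem \ref{main}(iii).
\end{itemize}
\end{corollary}
\proof
Assume (i). If $\Delta_2>0$, apply Lemma \ref{Delta} and Theorem \ref{main}. If $\Delta_2=0$, there is a single class at each vertex, so $\G$ is almost $2$-homogeneous \cite[Theorem 3.11]{Cu4}. By \cite{JKM} and the Feit--Higman theorem, the only such graphs with $D\ge8$ and $k\ge3$ are the $D$-cube and the folded $2D$-cube. These two graphs are $Q$-polynomial, so the converse follows from Caughman's result and Theorem \ref{main}. \qed

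\medskip
The next result is due to Caughman \cite{Ca2} and Miklavi\v{c} \cite{Mi} for $D\ge9$.

\begin{corollary}
A bipartite distance-regular graph with $D\ge8$ and $k\ge3$ is $Q$-polynomial if and only if it is the $D$-cube, the folded $2D$-cube, or has $c_i=(q^i-1)/(q-1)$ for $1\le i\le D$ and some integer $q\ge2$.
\end{corollary}
\proof
The listed graphs are $Q$-polynomial. Conversely, a $Q$-polynomial graph satisfies Corollary \ref{atmost}(i) by Caughman's result. It is not a doubled Odd graph, since $c_2\ne1$ by \cite{MP}. \qed

\medskip
For odd $D$, MacLean and Terwilliger \cite{MT} proved that $\G$ is taut if and only if $\Delta_2>0$, $\G$ is an antipodal $2$-cover, and all irreducible modules with endpoint $2$ are thin. They also proved that the local eigenvalues of these modules then take at most two values.

\begin{corollary}
A bipartite distance-regular graph with odd diameter $D\ge9$ and valency $k\ge3$ is taut if and only if it is a doubled Odd graph.
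\end{corollary}
\proof
By the results just quoted and Lemma \ref{Delta}, such a graph is taut if and only if it is an antipodal $2$-cover satisfying Theorem \ref{main}(ii). The doubled Odd graphs are antipodal $2$-covers. The graphs with $c_i=[i]$ are not, since they have $|\G_D(x)|=q^{D(D-1)/2}>1$. \qed

\end{document}
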